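\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\up}[1]{\langle #1\rangle^{\uparrow}}
\newcommand{\down}[1]{\langle #1\rangle^{\downarrow}}

\title[A Jack deformation of the $t$-difference operator]{A Jack deformation of the $t$-difference operator for partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
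\subjclass[2020]{05A17, 05A19, 05E10, 11P81}
\keywords{Partition, $t$-core, Jack parameter, Plancherel measure, hook length, content, difference operator}

\begin{document}

\begin{abstract}
Dehaye, Han and Xiong proved that $t$-Plancherel averages of power sums of contents and squared hook lengths, taken in congruence classes modulo $t$, are polynomials in the number of $t$-hooks. We extend their theorem, together with their difference operator, to every Jack parameter $\alpha>0$ and to signed hook sums of every exponent. We give an explicit degree bound, which is attained when the exponents are even, and we compute the leading coefficient in that case. The coefficients in the binomial basis lie in $\mathbb Z[\alpha]$. Polynomiality persists when the measure is multiplied by any harmonic function, which covers a modular version of the $z$-measures.
\end{abstract}
\maketitle

\section{Introduction}

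\subsection{Goal}
Fix a positive integer $t$ and a $t$-core $\mu$. Dehaye, Han and Xiong \cite{DHX} averaged contents and hook lengths, sorted by their residues modulo $t$, over the partitions of size $|\mu|+nt$ with $t$-core $\mu$. They showed that the averages are polynomials in $n$. We strengthen their theorem in three ways: we introduce a Jack parameter, we determine degrees and leading coefficients, and we allow the measure to be multiplied by an arbitrary harmonic function. The result is Theorem~\ref{th:main}.

\subsection{Basic definitions}
We identify a partition $\la$ with its Young diagram. The box $\square$ in row $i$ and column $j$ has \emph{content} $c_\square=j-i$ and \emph{colour} $c_\square\bmod t$. If it has $a$ boxes to its right and $l$ boxes below it, its \emph{hook length} is $h_\square=a+l+1$. For a real number $\al>0$, its \emph{$\al$-content} and its \emph{upper} and \emph{lower hook lengths} are
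\[
\gamma_\square=\al(j-1)-(i-1),\qquad h^*_\square=\al(a+1)+l,\qquad h_{*\square}=\al a+l+1 .
\]
At $\al=1$ these are $c_\square$, $h_\square$ and $h_\square$. Congruences between integers are modulo $t$, and colours are elements of $\Z/t\Z$.

We use the standard facts on $t$-hooks (rim hooks with $t$ boxes), $t$-cores and $t$-quotients from \cite[\S2.7]{JK}. Let $\cP_\mu$ be the set of partitions with $t$-core $\mu$. The \emph{weight} $\wt(\la)=(|\la|-|\mu|)/t$ of $\la\in\cP_\mu$ equals the number of its hook lengths divisible by $t$. Let $\cP_{\mu,n}$ consist of the elements of weight $n$.

Write $\la\prec\nu$ if $\la\subset\nu$ and $\nu/\la$ has exactly one box of each colour. Every $t$-hook $\nu/\la$ has this property, but other shapes have it too. Two partitions of equal size have the same $t$-core if and only if they have equally many boxes of each colour \cite[2.7.41]{JK}. Hence $\la\prec\nu$ implies that $\la$ and $\nu$ have the same $t$-core and that $\wt(\nu)=\wt(\la)+1$.

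\subsection{Polynomiality of Plancherel averages}
Han \cite{Han} conjectured that Plancherel averages of even power sums of hook lengths are polynomials in the size of the partition. Stanley \cite{Sta} proved this for all symmetric functions of squared hook lengths and of contents. Closed formulas are due to Panova \cite{Pan} for hook lengths and to Fujii, Kanno, Moriyama and Okada \cite{FKMO} for contents. Han and Xiong \cite{HX1} gave proofs by difference operators. To state the modular version, put
\[
G_\la=\prod_{h_\square\equiv0}\frac1{h_\square},\qquad
D_tf(\la)=\sum_{\nu/\la\text{ a $t$-hook}}f(\nu)-f(\la),
\]
and $F_\la=n!\,t^nG_\la$ for $\la\in\cP_{\mu,n}$.

\begin{thm}[Dehaye--Han--Xiong {\cite[Theorem 1.3]{DHX}}]\label{th:DHX}
Let $g$ be a finite product of sums of the forms $\sum_{h_\square\equiv\pm j}h_\square^{2k}$ and $\sum_{c_\square\equiv j}c_\square^{k}$. Then some power of $D_t$ annihilates $G_\la g(\la)$ on $\cP_\mu$, and $\sum_{\la\in\cP_{\mu,n}}F_\la G_\la\,g(\la)$ is a polynomial in $n$.
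\end{thm}

Han and Xiong later treated doubled distinct and self-conjugate partitions \cite{HX2}. Recently they treated the Gelfand measure, with exact degrees and integrality results \cite{HX3}. None of these papers has a Jack parameter. In the other direction, Olshanski \cite{Ols} proved polynomiality for the Jack--Plancherel measure, which is the case $t=1$ below; finer information for $t=1$ is in \cite{DF}. We know of no earlier polynomiality theorem with both $t\ge2$ and $\al\neq1$.

\subsection{Difference operators and main result}
For a function $g:\cP_\mu\to\C$ define
\[
W(\la)=\prod_{h_\square\equiv0}\frac1{h^*_\square h_{*\square}},\qquad
\E_n[g]=n!\,(t\al)^n\sum_{\la\in\cP_{\mu,n}}W(\la)g(\la).
\]
At $\al=1$ the mass of $\la$ is $F_\la G_\la$. The total mass is always $1$. This normalization will be reproved, but it is not new: it is an equivariant volume of a cyclic quiver variety (see \cite{FM}), and it has $(q,t)$-refinements \cite{WW,AW}.

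Our statistics are, for a colour $j$ and an integer $m\ge0$,
\[
C_{j,m}(\la)=\sum_{c_\square\equiv j}\gamma_\square^m,\qquad
H_{j,m}(\la)=\sum_{h_\square\equiv j}(h^*_\square)^m+\sum_{h_\square\equiv -j}(-h_{*\square})^m ,
\]
with $0^0=1$. We call $m$ the \emph{exponent}. For even exponents put
\[
\beta(C_{j,2k})=\frac{(2k)!}{(k+1)!^2}\,(t\al)^k,\qquad
\beta(H_{j,2k})=\frac{(2k)!\,(2k+2)!}{(k+1)!^4}\,(t\al)^k .
\]

In Definition~\ref{def:u} we give explicit real numbers $u(\la,\nu)$ for $\la\prec\nu$. They define the \emph{deformed $t$-difference operator}
\[
\cD=U-1,\qquad Ug(\la)=\sum_{\nu\succ\la}u(\la,\nu)g(\nu).
\]

\begin{thm}\label{th:op}
Let $g$ be any function on $\cP_\mu$.
\begin{enumerate}
\item We have $\cD1=0$ and $\E_{n+1}[g]-\E_n[g]=\E_n[\cD g]$. Hence
\begin{equation}\label{eq:newton}
\E_n[g]=U^ng(\mu)=\sum_{k=0}^n\binom nk\cD^kg(\mu).
\end{equation}
\item If $\al=1$, then $G_\la\,\cD g(\la)=D_t(Gg)(\la)$.
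\end{enumerate}
\end{thm}

We can now state the main result. It is proved in Sections~\ref{sec:filtration} and~\ref{sec:harmonic}.

\begin{thm}\label{th:main}
Let $t\ge1$, let $\al>0$, and let $\mu$ be a $t$-core. Let $g=g_1\cdots g_s$, where each $g_v$ is $C_{j_v,m_v}$ or $H_{j_v,m_v}$, and put
\[
d=\sum_{v=1}^s\bigl(\lfloor m_v/2\rfloor+1\bigr).
\]
\begin{enumerate}
\item $\cD^{d+1}g=0$ on $\cP_\mu$, and $\E_n[g]$ is a polynomial in $n$ of degree at most $d$.
\item If all the $m_v$ are even, then the degree is exactly $d$ and the leading coefficient is $\prod_v\beta(g_v)$. Moreover $\cD^dg=d!\prod_v\beta(g_v)\ne0$.
\item The coefficients of $\E_n[g]$ in the basis $\binom nk$ are polynomials in $\al$ with integer coefficients.
\item For every $\psi:\cP_\mu\to\C$ with $\cD\psi=0$, the average $\E_n[\psi g]$ is a polynomial in $n$. If $\psi\ge0$, its degree is at most $\sum_v(m_v+1)$.
\end{enumerate}
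\end{thm}

At $\al=1$, the sum $\sum_{h_\square\equiv\pm j}h_\square^{2k}$ equals $H_{j,2k}$, or half of it when $2j\equiv0$. So Theorem~\ref{th:DHX} is contained in part (1). Even at $\al=1$, Theorem~\ref{th:main} says more. It includes the odd sums $\sum_{h_\square\equiv j}h_\square^{2k+1}-\sum_{h_\square\equiv-j}h_\square^{2k+1}$. It gives the least power of $D_t$ that annihilates $Gg$ when the exponents are even. By part (4), the weight $G_\la$ in the polynomiality statement may be replaced by any solution $f$ of $D_tf=0$.

When some exponent is odd, the degree can be smaller than $d$. It also drops when we compare two colours or subtract the mean.

\begin{thm}\label{th:refined}
Let $f_j$ denote either $C_{j,m}$ or $H_{j,m}$. Assign the orders
\[
2\lfloor m/2\rfloor+2\ \text{ to }\ f_j,\qquad
m+1\ \text{ to }\ \la\mapsto f_j(\la)-\E_{\wt(\la)}[f_j],\qquad
m\ \text{ to }\ f_j-f_{j'} .
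\]
If $g$ is a product of such functions with total order $k$, then $\E_n[g]$ is a polynomial in $n$ of degree at most $k/2$.
\end{thm}

Part (4) of Theorem~\ref{th:main} applies to the following explicit weights. For $t=1$ they give the $z$-measures with Jack parameter \cite{Ker,BO}.

\begin{cor}\label{th:z}
Let $i,j$ be colours, let $w,w'\in\C$, and put
\[
\Pi(\la)=\prod_{\square\in\la/\mu,\ c_\square\equiv i}(w+\gamma_\square)\prod_{\square\in\la/\mu,\ c_\square\equiv j}(w'+\gamma_\square).
\]
Let $\kappa$ be the arithmetic mean, over the $t$ partitions $\nu\in\cP_{\mu,1}$, of the product of the contents of the boxes of colours $i$ and $j$ in $\nu/\mu$. Then
\[
\E_n[\Pi]=\prod_{k=0}^{n-1}\bigl(ww'+\al(\kappa+tk)\bigr).
\]
If this never vanishes, then $\E_n[\Pi g]/\E_n[\Pi]$ is a polynomial in $n$ for every $g$ as in Theorem~\ref{th:main}.
\end{cor}

The proof in \cite{DHX} factors $G_\la$ over the $t$-quotient. This is not available for $W(\la)$, which depends on arms and legs separately. Instead we add $t$ boxes one at a time and combine the possible orders of their colours. The central point is that, with two formal parameters $\ep_1,\ep_2$ in place of $\al,-1$, the operator $\cD$ is divisible by $\ep_1\ep_2$. This comes from the cycle lemma.

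Several ideas are borrowed. For $t=1$, $U$ is Kerov's transition operator \cite{Ker} and $\cD$ is the operator used by Olshanski \cite[\S6]{Ols}. The coloured one-box residues are the rational form of the matrix coefficients in \cite{VV,Neg}; see also \cite{Nek}. Kernels with one variable of each colour occur in the shuffle algebra approach to wreath Pieri rules \cite{Neg,Wen}, which suggested the form of $U$. Centring at the limit shape goes back to Kerov's central limit theorem \cite{IO}. No result on shuffle algebras or Macdonald polynomials is used below.

\subsection{Specialization for the square case}
The following formulas are proved in Section~\ref{sec:square}. At $\al=1$ they reduce to the empty core cases of \cite[Theorems 1.6, 1.7 and 1.9]{DHX}.

\begin{thm}\label{th:square}
Let $\mu=\emptyset$. Then
\begin{align*}
\E_n[C_{k,2}]&=\al t\binom n2+\al k(t-k)\,n&&(0\le k\le t-1),\\
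\E_n[H_{k,2}]&=6\al t\binom n2+\bigl(2\al k(t-k)+(\al-1)^2\bigr)n&&(1\le k\le t-1),\\
\E_n[H_{0,2}]&=6\al t\binom n2+\bigl(2\al t^2+(\al-1)^2\bigr)n.
\end{align*}
\end{thm}

\section{Corners of partitions}\label{sec:corners}

Put $\ep_1=\al$, $\ep_2=-1$ and $\ep=\ep_1+\ep_2$. Give a Laurent monomial $X_1^pX_2^q$ the \emph{colour} $p-q\bmod t$ and the \emph{value} $p\ep_1+q\ep_2$. Identify the box in row $i$ and column $j$ with $X_1^{j-1}X_2^{i-1}$, so that its value is its $\al$-content. Let $Q=(1-X_1)(1-X_2)$ and
\begin{gather*}
K_\la=\sum_{\xi\in\la}\xi,\qquad
S_\la=\sum_{\xi\text{ addable}}\xi-X_1X_2\sum_{\xi\text{ removable}}\xi,\\
T_\la=\sum_{\square\in\la}\bigl(X_1^{a+1}X_2^{-l}+X_1^{-a}X_2^{l+1}\bigr).
\end{gather*}
The two monomials of $T_\la$ attached to a box have colours $h_\square$ and $-h_\square$, and values $h^*_\square$ and $-h_{*\square}$. Let a bar denote the substitution $X_k\mapsto X_k^{-1}$. We need two known identities:
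\begin{equation}\label{eq:char}
S_\la=1-QK_\la,\qquad T_\la=\overline K_\la+X_1X_2K_\la-QK_\la\overline K_\la .
\end{equation}
The first is inclusion--exclusion. The second is the formula for the tangent character of the Hilbert scheme of points; see \cite[Theorem 2.11]{NY} and its proof, in rank one. Since $X_1X_2\overline Q=Q$, they imply
\begin{equation}\label{eq:QT}
QT_\la=X_1X_2\,(1-S_\la\overline S_\la).
\end{equation}

The monomials of $S_\la$ correspond to the turning points of the boundary of $\la$. Their values increase strictly along the boundary, so they are distinct. Let $x$ run over the $\al$-contents of the addable boxes of colour $i$, and $y$ over those of the removable boxes of colour $i$. Define
\[
Y_i^\la(z)=\frac{\prod_x(z-x)}{\prod_y(z-y-\ep)},\qquad
P_{i,m}(\la)=\sum_xx^m-\sum_y(y+\ep)^m\quad(m\ge0).
\]
The fraction is reduced, its zeros and poles are simple, and its degree is $N_i(\la):=P_{i,0}(\la)$. Put $P_m=\sum_iP_{i,m}$. Substituting $X_k=e^{\ep_ky}$ in $S_\la=1-QK_\la$ and comparing coefficients of $y^0,y^1,y^2$ gives
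\begin{equation}\label{eq:P012}
\sum_iN_i=1,\qquad P_1=0,\qquad P_2=2\al|\la|.
\end{equation}

Adding a box $\xi$ of colour $i$ and value $x$ subtracts $Q\xi$ from $S_\la$. It therefore makes the changes
\begin{equation}\label{eq:addbox}
\begin{gathered}
Y_i\mapsto \frac{Y_i}{(z-x)(z-x-\ep)},\\
Y_{i+1}\mapsto(z-x-\ep_1)Y_{i+1},\qquad Y_{i-1}\mapsto(z-x-\ep_2)Y_{i-1}.
\end{gathered}
\end{equation}
When indices coincide, all the relevant changes are made. In particular each $N_i$ is constant on $\cP_\mu$.

For any partition let $e(\la)$ be the product of the values of the monomials of colour $0$ in $T_\la$. Thus $e(\la)=(-1)^{\wt(\la)}/W(\la)$.

\begin{lem}\label{th:balance}
Let $\la^+$ be obtained from $\la$ by adding a box of colour $i$ and value $x$. Put
\[
\pi^+=\Res_{z=x}\frac1{Y_i^\la(z)},\qquad \pi^-=\Res_{z=x}Y_i^{\la^+}(z+\ep).
\]
Then $\pi^+/e(\la)=(-1)^{N_i(\la)-1}\,\pi^-/e(\la^+)$.
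\end{lem}

\begin{proof}
Let $\xi$ be the box, and write $S_\la=\xi+S'$ and $S_{\la^+}=-X_1X_2\xi+S''$. By \eqref{eq:char},
\[
T_{\la^+}-T_\la=\xi^{-1}S_\la+X_1X_2\xi\,\overline S_{\la^+}=\xi^{-1}S'+X_1X_2\xi\,\overline{S''}.
\]
Multiply the values of the monomials of colour $0$, with their signed multiplicities. None of these values is zero, by the distinctness noted above. The term $\xi^{-1}S'$ contributes $(-1)^{N_i(\la)-1}/\pi^+$, and the term $X_1X_2\xi\overline{S''}$ contributes $\pi^-$. Their product is $e(\la^+)/e(\la)$.
\end{proof}

\section{A residue functional on the cycle}\label{sec:functional}

Let $p,q$ be elements of a commutative $\mathbb Q$-algebra. We consider Laurent series $\Phi$ over this algebra in variables $z_i$, $i\in\Z/t\Z$, whose exponents are bounded above. Rational functions are expanded at infinity, and $\Res_z$ denotes the coefficient of $z^{-1}$.

For $t=1$ put $\Lambda_{p,q}(\Phi)=\Res_{z_0}\Phi$. Lemmas~\ref{th:cycle} and~\ref{th:ribbon} are then trivial, so assume $t\ge2$ in the rest of this section. Define
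\begin{align*}
L_i^+&=z_{i+1}-z_i-p,&(L_i^+)^{-1}&=\sum_{k\ge0}(z_i+p)^kz_{i+1}^{-k-1},\\
L_i^-&=z_i-z_{i+1}-q,&(L_i^-)^{-1}&=\sum_{k\ge0}(z_{i+1}+q)^kz_i^{-k-1}.
\end{align*}
A \emph{word} is a map $o:\Z/t\Z\to\{+,-,0\}$ which is not identically $+$ and not identically $-$. We read $o_i=+$ as ``$i$ precedes $i+1$'' and $o_i=-$ as ``$i+1$ precedes $i$''. Every word is compatible with some linear order of the colours. Put
\[
I_o(\Phi)=[z_0^{-1}\cdots z_{t-1}^{-1}]\ \Phi\prod_{o_i\ne0}(L_i^{o_i})^{-1}.
\]
This is a finite sum. Indeed, the last variable in a compatible order occurs in the product only with negative exponents, which bounds the indices $k$ in the factors containing it. The same argument then applies to the preceding variable, and so on.

Let $O$ be the set of words with no zero. Let $O^+$ (resp.\ $O^-$) be the set of words with exactly one zero and all other letters $+$ (resp.\ $-$). Let $|o|_\pm$ be the number of letters $\pm$ in $o$. Define
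\begin{equation}\label{eq:Lambda}
\Lambda_{p,q}=\sum_{o\in O^+}I_o-p\sum_{o\in O}|o|_+I_o .
\end{equation}
Equivalently, $\Lambda_{p,q}(\Phi)=\sum_{o\in O}I_o(\varphi_o\Phi)$, where
\begin{equation}\label{eq:phi}
\varphi_o=\begin{cases}L_i^--p|o|_+&\text{if $o$ has exactly one letter $-$, in position $i$},\\ -p|o|_+&\text{otherwise}.\end{cases}
\end{equation}

\begin{lem}\label{th:sym}
We also have $\Lambda_{p,q}=\sum_{o\in O^-}I_o-q\sum_{o\in O}|o|_-I_o$.
\end{lem}

\begin{proof}
For $o\in O$, let $o[i]$ be the word obtained by replacing $o_i$ with $0$. Since $\sum_io_iL_i^{o_i}=q|o|_--p|o|_+$, we have
\begin{equation}\label{eq:relation}
(q|o|_--p|o|_+)\,I_o=\sum_io_i\,I_{o[i]}.
\end{equation}
Sum over $o\in O$. A word with one zero has two completions in $O$, which occur with opposite signs, unless it lies in $O^+$ or $O^-$. A word in $O^+$ can only be completed by $-$, and a word in $O^-$ only by $+$. So the right side sums to $\sum_{O^-}I_o-\sum_{O^+}I_o$, which proves the claim.
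\end{proof}

\begin{lem}\label{th:cycle}
If $p=0$ or $q=0$, then $\Lambda_{p,q}(\Phi)=\Res_z\Phi(z,\dots,z)$.
\end{lem}

\begin{proof}
Let $p=0$, so that $\Lambda_{p,q}=\sum_{O^+}I_o$. It suffices to treat $\Phi=\prod_iz_i^{a_i}$. Let $o\in O^+$ have its zero in position $r-1$. Extract the coefficients in the order $z_{r+t-1},\dots,z_r$. We find that $I_o(\Phi)=1$ if $\sum_ia_i=-1$ and
\[
a_{r+k}+\dots+a_{r+t-1}\ge0\qquad(1\le k\le t-1),
\]
and that $I_o(\Phi)=0$ otherwise. When $\sum_ia_i=-1$, these inequalities say that all partial sums of $(-a_r,\dots,-a_{r+t-1})$ are positive. By the cycle lemma \cite{Ran}, an integer sequence with sum $1$ has exactly one such cyclic shift. This proves the case $p=0$. For $q=0$, use Lemma~\ref{th:sym} and reverse the cycle.
\end{proof}

\begin{lem}\label{th:ribbon}
If $p+q=0$, then
\[
\Lambda_{p,q}(\Phi)=\frac1t\sum_{r\in\Z/t\Z}\Res_z\Phi\big|_{z_{r+k}=z+kp\ (0\le k\le t-1)} .
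\]
\end{lem}

\begin{proof}
Now \eqref{eq:relation} reads $-tpI_o=\sum_io_iI_{o[i]}$. Multiply by $|o|_+/t$ and sum over $O$. A word with one zero receives the coefficient $1/t$, except that a word in $O^+$ receives $-(t-1)/t$. By \eqref{eq:Lambda}, $\Lambda_{p,q}$ is therefore $1/t$ times the sum of $I_o$ over all words with exactly one zero.

The words with their zero in position $r-1$ together give the kernel $\prod_{i\ne r-1}\Delta_i$, where $\Delta_i=(L_i^+)^{-1}+(L_i^-)^{-1}$. For every $m\in\Z$ we have
\[
\Res_{z_{i+1}}z_{i+1}^m\Delta_i=(z_i+p)^m .
\]
The first summand of $\Delta_i$ gives this for $m\ge0$, and the second for $m<0$. Apply this identity for $i=r+t-2,\dots,r$ in turn.
\end{proof}

\section{The deformed $t$-difference operator}\label{sec:operator}

Write $\Lambda=\Lambda_{\ep_1,\ep_2}$ and $\Lambda'=\Lambda_{-\ep_2,-\ep_1}$. For $\la\prec\nu$, let $x=(x_i)$, where $x_i$ is the $\al$-content of the box of colour $i$ in $\nu/\la$.

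\begin{defi}\label{def:u}
Let $t\ge2$. For each $o\in O$ fix a compatible linear order of the colours, and add the boxes of $\nu/\la$ to $\la$ in that order. If all the intermediate shapes are partitions, let $\pi_o^\pm(\la,\nu)$ be the product of the numbers $\pi^\pm$ of Lemma~\ref{th:balance} over the $t$ steps. Otherwise put $\pi_o^\pm(\la,\nu)=0$. With $(p,q)=(\ep_1,\ep_2)$ in \eqref{eq:phi}, define
\[
u(\la,\nu)=\sum_{o\in O}\varphi_o(x)\,\pi_o^+(\la,\nu).
\]
For $t=1$ define $u(\la,\nu)=\pi^+$.
\end{defi}

{\it Example}. For $t=2$ we have $u(\emptyset,(2))=1/(\al+1)$, $u(\emptyset,(1,1))=\al/(\al+1)$ and
\[
u\bigl((2),(3,1)\bigr)=\frac{3\al}{3\al+1}-\frac{\al(\al+2)}{(\al+1)^2}=\frac{\al(1-\al)}{(3\al+1)(\al+1)^2}.
\]
So for $\al\ne1$, shapes other than $t$-hooks contribute, and $u$ can be negative.

\begin{lem}\label{th:residue}
For every polynomial $\Psi$ in the $z_i$,
\begin{align}
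\sum_{\nu:\,\nu\succ\la}u(\la,\nu)\Psi(x)&=\Lambda\Bigl(\Psi\Big/\prod_iY_i^\la(z_i)\Bigr),\label{eq:up}\\
\sum_{\la:\,\la\prec\nu}W(\la)u(\la,\nu)\Psi(x)&=-W(\nu)\,\Lambda'\Bigl(\Psi\prod_iY_i^\nu(z_i+\ep)\Bigr).\label{eq:down}
\end{align}
\end{lem}

\begin{proof}
The sum of the finite residues of a rational function is the coefficient of $z^{-1}$ in its expansion at infinity. For $t=1$, this and Lemma~\ref{th:balance} give both formulas. Let $t\ge2$ and fix $o\in O$.

Consider the partition reached just before the box of colour $i$ is added. By \eqref{eq:addbox}, its function $Y_i(z_i)$ is $Y_i^\la(z_i)$, multiplied by $L_{i-1}^+$ if $o_{i-1}=+$ and by $L_i^-$ if $o_i=-$. In these factors the earlier variables are set equal to the values of the boxes already added. Summing $\pi^+$ times a polynomial in $x_i$ over the possible boxes of colour $i$ therefore amounts to taking a coefficient of $z_i^{-1}$. The expansions involved are those defining $I_o$, and the result is a polynomial in the earlier values. Doing this from the last colour to the first, we obtain
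\[
\sum_\nu\pi_o^+(\la,\nu)\Psi(x)=I_o\Bigl(\Psi\Big/\prod_iY_i^\la(z_i)\Bigr).
\]
Replace $\Psi$ by $\varphi_o\Psi$ and sum over $o$. This gives \eqref{eq:up}.

Next remove the boxes from $\nu$ in the opposite order, which is compatible with the word $-o$. Let a prime indicate the parameters $(p,q)=(-\ep_2,-\ep_1)$. By \eqref{eq:addbox}, removing a box of colour $i+1$ divides $Y_i(z_i+\ep)$ by $z_i-x_{i+1}+\ep_1$. Removing a box of colour $i-1$ divides it by $z_i-x_{i-1}+\ep_2$. These factors are $(L_i^-)'$ and $(L_{i-1}^+)'$. The same argument now yields
\[
\sum_\la\pi_o^-(\la,\nu)\Psi(x)=I'_{-o}(\Phi),\qquad\text{where }\Phi=\Psi\prod_iY_i^\nu(z_i+\ep).
\]
We have $L_i^-=-(L_i^+)'$ and $|o|_+=|{-o}|_-$. Hence, by Lemma~\ref{th:sym},
\begin{equation}\label{eq:minus}
\sum_{o\in O}I'_{-o}(\varphi_o\Phi)=-\sum_{o\in O^-}I'_o(\Phi)-\ep_1\sum_{o\in O}|o|_-I'_o(\Phi)=-\Lambda'(\Phi).
\end{equation}

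It remains to compare $\pi_o^+$ with $\pi_o^-$. When the box of colour $i$ is added, the current value of $N_i$ is $N_i(\la)$ plus the number of edges of the cycle that join $i$ to an earlier colour. These $t$ values add up to $1+t$. So the signs in Lemma~\ref{th:balance} multiply to $-1$, and $\pi_o^+/e(\la)=-\pi_o^-/e(\nu)$. Since $\wt(\nu)=\wt(\la)+1$, this says that $W(\la)\pi_o^+=W(\nu)\pi_o^-$. Together with \eqref{eq:minus}, it proves \eqref{eq:down}.
\end{proof}

We now lift these formulas to a polynomial ring. Let $\cR$ be the polynomial ring over $\C$ in \emph{indeterminates} $\ep_1$, $\ep_2$ and $P_{i,m}$ $(m\ge1)$. Grade $\cR[z_0,\dots,z_{t-1}]$ by $\deg\ep_1=\deg\ep_2=\deg z_i=1$ and $\deg P_{i,m}=m$. An element of $\cR$ is \emph{evaluated} to a function on $\cP_\mu$ by setting $\ep_1=\al$, $\ep_2=-1$ and $P_{i,m}=P_{i,m}(\la)$. Define
\[
Y_i(z)=z^{N_i(\mu)}\exp\Bigl(-\sum_{m\ge1}\frac{P_{i,m}}{mz^m}\Bigr),\qquad Y(z)=\prod_iY_i(z).
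\]
Then $Y_i$ evaluates to $Y_i^\la$. For $\Psi\in\cR[z_0,\dots,z_{t-1}]$ put
\[
\up\Psi=\Lambda\Bigl(\Psi\Big/\prod_iY_i(z_i)\Bigr),\qquad
\down\Psi=\Lambda'\Bigl(\Psi\prod_iY_i(z_i+\ep)\Bigr).
\]
These maps are $\cR$-linear, take values in $\cR$, and do not depend on $\al$. Let $\tau^\pm$ be the $\C[\ep_1,\ep_2]$-algebra homomorphisms given by
\[
\tau^\pm P_{i,m}=P_{i,m}\pm\bigl((z_{i-1}+\ep_1)^m+(z_{i+1}+\ep_2)^m-z_i^m-(z_i+\ep)^m\bigr).
\]
By \eqref{eq:addbox}, they describe the effect of adding or removing one box of each colour. So Lemma~\ref{th:residue} gives, for $g\in\cR$ and after evaluation,
\begin{equation}\label{eq:lift}
Ug=\up{\tau^+g},\qquad \sum_{\la\prec\nu}W(\la)u(\la,\nu)g(\la)=-W(\nu)\down{\tau^-g}(\nu).
\end{equation}

\begin{lem}\label{th:key}
If $\Psi$ is homogeneous of degree $k$, then $\up\Psi$ and $\down\Psi$ are homogeneous of degrees $k$ and $k+2$. For every $g\in\cR$ we have, modulo $\ep_1\ep_2\cR$,
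\[
\up{\Psi\,\tau^+g}\equiv g\,\Res_z\frac{\Psi(z,\dots,z)}{Y(z)},\qquad
\down{\tau^-g}\equiv g\,\frac{P_1^2-P_2}2 .
\]
\end{lem}

\begin{proof}
Both $\Lambda$ and $\Lambda'$ raise degrees by one, and $\prod_iY_i(z_i)$ has degree one by \eqref{eq:P012}. This gives the first claim.

If $\ep_1=0$ or $\ep_2=0$, then $\tau^\pm g$ reduces to $g$ on the diagonal $z_0=\dots=z_{t-1}$. Also
\[
\Res_zY(z+\ep)=\Res_zY(z)=(P_1^2-P_2)/2 .
\]
By Lemma~\ref{th:cycle}, both congruences hold modulo $\ep_1$ and modulo $\ep_2$. They therefore hold modulo $\ep_1\ep_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:op}]
(1) By Lemma~\ref{th:key} and homogeneity,
\[
\up1=1,\qquad \down1=(P_1^2-P_2)/2+c\,\ep_1\ep_2
\]
for some constant $c$. The first identity says that $U1=1$. By \eqref{eq:P012}, the second expression evaluates at $\nu$ to $-\al(|\nu|+c)$. There is no $\la\prec\mu$, so \eqref{eq:lift} at $\nu=\mu$ forces $c=-|\mu|$. Hence
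\[
\sum_{\la\prec\nu}W(\la)u(\la,\nu)=t\al\wt(\nu)\,W(\nu).
\]
Multiply by $n!\,(t\al)^ng(\nu)$ and sum over $\nu\in\cP_{\mu,n+1}$. This gives $\E_n[Ug]=\E_{n+1}[g]$. Since $\E_0[g]=g(\mu)$, equation \eqref{eq:newton} follows.

(2) Let $\al=1$. Let $(\zeta_c)_{c\in\Z}$ be the $01$-sequence of $\la$, indexed as in \cite{DHX}. There is an addable (resp.\ removable) box of content $c$ exactly when $(\zeta_{c-1},\zeta_c)$ is $(0,1)$ (resp.\ $(1,0)$). Thus $Y_i^\la(z)=\prod_{c\equiv i}(z-c)^{\zeta_c-\zeta_{c-1}}$, and
\begin{equation}\label{eq:telescope}
\prod_{k=0}^{t-1}Y_{r+k}^\la(z+k)=\prod_{c\equiv r}(z-c)^{\zeta_{c+t-1}-\zeta_{c-1}} .
\end{equation}
The zeros $c$ of this function correspond to the addable $t$-hooks with contents $c,\dots,c+t-1$ and $c\equiv r$. They also correspond to the addable boxes of the component $\rho$ of the $t$-quotient whose $01$-sequence is $(\zeta_{c-1})_{c\equiv r}$.

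The right side of \eqref{eq:telescope} is $t\,Y^\rho((z-c_0)/t)$ for some integer $c_0$, where $Y^\rho$ is the corner function of $\rho$ for $t=\al=1$. By Kerov's formula \cite{Ker}, the residue of $1/Y^\rho$ at the box $\rho^+/\rho$ is $\prod_{\square\in\rho}h_\square/\prod_{\square\in\rho^+}h_\square$. This ratio is $tG_\nu/G_\la$, where $\nu/\la$ is the corresponding $t$-hook. So \eqref{eq:up} and Lemma~\ref{th:ribbon} give
\[
\sum_{\nu\succ\la}u(\la,\nu)\Psi(x)=\sum_{\nu/\la\text{ a $t$-hook}}\frac{G_\nu}{G_\la}\Psi(x)
\]
for every polynomial $\Psi$. Given $\la$, the contents $x$ determine $\nu$. Hence $u(\la,\nu)=G_\nu/G_\la$ if $\nu/\la$ is a $t$-hook, and $u(\la,\nu)=0$ otherwise.
\end{proof}

\section{Contents, hook lengths and the difference operator}\label{sec:filtration}

Put $\theta=P_2/2$, which evaluates to $\al|\la|$. Let $b_m=\binom m{m/2}$ for even $m$ and $b_m=0$ for odd $m$. Define
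\[
\widetilde P_m=P_m-b_m\theta^{m/2}\in\cR\qquad(m\ge3).
\]
Give $P_{i,m}$ the \emph{order} $m$, and give $\widetilde P_m$ the order $m-1$. Let $\cA_k$ be the space of functions on $\cP_\mu$ spanned by the products of these generators of total order at most $k$. In particular $\cA_0=\C$, $\cA_k=0$ for $k<0$, and $\cA_k\cA_{k'}\subset\cA_{k+k'}$. We have $\wt\in\cA_2$.

A homogeneous element of $\cR$ of degree $k$ evaluates into $\cA_k$. It evaluates into $\cA_{k-1}$ if it lies in the ideal $\mathfrak m=(\ep_1,\ep_2)$, and into $\cA_{k-2}$ if it is divisible by $\ep_1\ep_2$.

\begin{thm}\label{th:lower}
We have $\cD\cA_k\subset\cA_{k-2}$. Consequently, if $g\in\cA_k$, then $\E_n[g]$ is a polynomial in $n$ of degree at most $k/2$.
\end{thm}

\begin{proof}
The second claim follows from the first and \eqref{eq:newton}. For the first, note that
\[
\tau^+P_m-P_m=\sum_i\bigl((z_i+\ep_1)^m+(z_i+\ep_2)^m-z_i^m-(z_i+\ep)^m\bigr)
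\]
is divisible by $\ep_1\ep_2$, and that $\tau^+\theta=\theta-t\ep_1\ep_2$. Hence $\tau^+\widetilde P_m=\widetilde P_m-\ep_1\ep_2\,\sigma_m$, where $\sigma_m$ is homogeneous of degree $m-2$ and
\[
\sigma_m\equiv m(m-1)\sum_iz_i^{m-2}-t\,\frac m2\,b_m\theta^{m/2-1}\pmod{\mathfrak m}.
\]

Let $g=g_0\widetilde P_{m_1}\cdots\widetilde P_{m_s}$, where $g_0$ is a monomial of degree $k_0$ in the $P_{i,m}$. Put $k=k_0+\sum_v(m_v-1)$. By \eqref{eq:lift},
\[
Ug=\sum_{J\subset\{1,\dots,s\}}(-\ep_1\ep_2)^{|J|}\,\Theta_J\prod_{v\notin J}\widetilde P_{m_v},\qquad
\Theta_J=\Bigl\langle\tau^+(g_0)\prod_{v\in J}\sigma_{m_v}\Bigr\rangle^{\uparrow}.
\]
The element $\Theta_J$ is homogeneous of degree $k_0+\sum_{v\in J}(m_v-2)$. We distinguish three cases.

{\bf Case (i): $|J|\ge2$}. The term indexed by $J$ evaluates into $\cA_{k-|J|}\subset\cA_{k-2}$.

{\bf Case (ii): $J=\emptyset$}. By Lemma~\ref{th:key}, $\Theta_\emptyset-g_0$ is divisible by $\ep_1\ep_2$. So this term equals $g$ modulo $\cA_{k-2}$.

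{\bf Case (iii): $J=\{v\}$}. Write $m=m_v$. We must show that $\Theta_J$ evaluates into $\cA_{k_0+m-3}$. By Lemma~\ref{th:key}, $\Theta_J\equiv t\,g_0\,\Xi$ modulo $\mathfrak m$, where
\[
\Xi=m(m-1)\Res_z\frac{z^{m-2}}{Y(z)}-\frac m2\,b_m\theta^{m/2-1}.
\]
So it suffices to show that $\Xi$ evaluates into $\cA_{m-3}$. Now $\Xi$ is a homogeneous polynomial of degree $m-2$ in the $P_l$. Substitute $P_1=0$, $P_2=2\theta$, and $P_l=b_l\theta^{l/2}+\widetilde P_l$ for $l\ge3$. Every term containing some $\widetilde P_l$ has order at most $m-3$. The remaining part is computed by replacing $1/Y(z)$ with
\[
\frac1z\exp\Bigl(\sum_{r\ge1}\binom{2r}r\frac{\theta^r}{2r\,z^{2r}}\Bigr)=\sum_{r\ge0}\frac1{r+1}\binom{2r}r\frac{\theta^r}{z^{2r+1}},
\]
a standard identity for the Catalan series. This part is zero for odd $m$. For $m=2r$ it is also zero, because $2(2r-1)\binom{2r-2}{r-1}=r\binom{2r}r$.
\end{proof}

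\begin{lem}\label{th:stat}
Let $f_j$ denote either $C_{j,m}$ or $H_{j,m}$. Then $f_j-f_{j'}\in\cA_m$ for all colours $j,j'$. If $m$ is odd, then $f_j\in\cA_{m+1}$. If $m=2k$, then
\[
f_j-\beta(f_j)\wt^{k+1}\in\cA_{m+1}.
\]
\end{lem}

\begin{proof}
Let $\omega^t=1$, and substitute $X_1=\omega e^{\al y}$ and $X_2=\omega^{-1}e^{-y}$. Then $K_\la$, $T_\la$ and $S_\la$ become
\[
K_\omega=\sum_{j,m}\omega^jC_{j,m}\frac{y^m}{m!},\qquad
T_\omega=\sum_{j,m}\omega^jH_{j,m}\frac{y^m}{m!},\qquad
S_\omega=\sum_{j,m}\omega^jP_{j,m}\frac{y^m}{m!}.
\]
With $Q_\omega=(1-\omega e^{\al y})(1-\omega^{-1}e^{-y})$, equations \eqref{eq:char} and \eqref{eq:QT} become
\[
Q_\omega K_\omega=1-S_\omega(y),\qquad Q_\omega T_\omega=e^{\ep y}\bigl(1-S_\omega(y)S_{\omega^{-1}}(-y)\bigr).
\]
The coefficient of $y^m$ on either right side lies in $\cA_m$. If $\omega\ne1$, then $Q_\omega$ is an invertible power series, so $\sum_j\omega^jf_j\in\cA_m$. Fourier inversion gives
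\[
f_j-\frac1t\sum_if_i\in\cA_m .
\]

For $\omega=1$ we have $Q_1=-\al y^2(1+O(y))$. Therefore, modulo $\cA_{m+1}$,
\[
\sum_iC_{i,m}\equiv\frac{m!}\al\,[y^{m+2}]\,S_1(y),\qquad
\sum_iH_{i,m}\equiv\frac{m!}\al\,[y^{m+2}]\,S_1(y)S_1(-y).
\]
Modulo $\cA_{l-1}$, the coefficient of $y^l$ in $S_1$ is zero for odd $l$, and it is $\theta^r/r!^2$ for $l=2r$. So both sums lie in $\cA_{m+1}$ when $m$ is odd. When $m=2k$, they are congruent to
\[
\frac{(2k)!}{(k+1)!^2}\,\frac{\theta^{k+1}}\al\qquad\text{and}\qquad
\frac{(2k)!}{(k+1)!^2}\binom{2k+2}{k+1}\frac{\theta^{k+1}}\al ,
\]
respectively. Finally, $\theta=t\al\wt+\al|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts (1)--(3)]
By Lemma~\ref{th:stat}, $g\in\cA_{2d}$. So (1) follows from Theorem~\ref{th:lower}.

Suppose that all the exponents are even. Then $g-\prod_v\beta(g_v)\wt^d$ lies in $\cA_{2d-1}$, so its average has degree at most $d-1$. This gives the leading coefficient. The function $\cD^dg\in\cA_0$ is constant, and \eqref{eq:newton} identifies its value. This proves (2).

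For (3), recall that all elements of $\cP_{\mu,n}$ have the same number of boxes of each colour. Call a function of $\al>0$ and $\la\in\cP_{\mu,n}$ \emph{integral} if it is a fixed polynomial, with integer coefficients, in $\al$ and the $\al$-contents of $\la$, symmetric in the $\al$-contents of each colour. The functions $C_{j,m}$ are integral. So are the $H_{j,m}$, by \eqref{eq:char}, and hence so is $g$. By \eqref{eq:addbox},
\[
Y_i^\la(z)=z^{\delta_{i,0}}\,\frac{\prod_{c_\square\equiv i-1}(z-\gamma_\square-\ep_1)\prod_{c_\square\equiv i+1}(z-\gamma_\square-\ep_2)}{\prod_{c_\square\equiv i}(z-\gamma_\square)(z-\gamma_\square-\ep)} .
\]
Thus the expansion of $1/Y_i^\la$ has integral coefficients. If $f$ is integral on $\cP_{\mu,n+1}$, then for $\nu\succ\la$ the value $f(\nu)$ is a polynomial in $x$ whose coefficients are integral functions of $\la$. By \eqref{eq:up} and \eqref{eq:Lambda}, $Uf$ is integral on $\cP_{\mu,n}$. Hence $U^ng(\mu)\in\Z[\al]$ for all $n$. It follows that $\cD^kg(\mu)=(U-1)^kg(\mu)\in\Z[\al]$.
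\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:refined}]
By Theorem~\ref{th:lower}, it suffices to show that each factor of order $k$ lies in $\cA_k$. For $f_j$ and $f_j-f_{j'}$ this is Lemma~\ref{th:stat}. The same lemma writes $f_j$ as a function of the weight plus some $f\in\cA_{m+1}$. The centred factor is then $f-\E_{\wt}[f]$. Here $\E_{\wt}[f]$ is a polynomial in $\wt$ of degree at most $(m+1)/2$, so it also lies in $\cA_{m+1}$.
\end{proof}

\section{Harmonic weights}\label{sec:harmonic}

For a function $f$ on $\cP_\mu$ define
\[
Bf(\nu)=\wt(\nu)f(\nu)-\frac1{t\al W(\nu)}\sum_{\la\prec\nu}W(\la)u(\la,\nu)f(\la).
\]
Let $\cV_k$ be the space of evaluations of elements of $\cR$ of degree at most $k$. It is finite-dimensional.

\begin{lem}\label{th:diag}
The operator $B$ preserves $\cV_k$. It is diagonalizable on $\cV_k$, and its eigenvalues there are nonnegative integers.
\end{lem}

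\begin{proof}
Let $g\in\cR$ be homogeneous of degree at most $k$. By \eqref{eq:lift},
\[
Bg=\wt\cdot g+(t\al)^{-1}\down{\tau^-g}.
\]
By Lemma~\ref{th:key}, $\down{\tau^-g}$ evaluates to $-\al|\nu|g$ plus an element of $\cV_k$. Since $\wt(\nu)-|\nu|/t$ is constant, $Bg\in\cV_k$.

If a function $f$ vanishes in all weights less than $r$, then $(B-r)f$ vanishes in all weights at most $r$. Hence $B(B-1)\cdots(B-r)f$ vanishes in all weights at most $r$, for every $f$. As $\cV_k$ is finite-dimensional, there is an $r$ such that $0$ is the only element of $\cV_k$ with this vanishing property. So $B$ is annihilated on $\cV_k$ by a polynomial with the simple roots $0,1,\dots,r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part (4)]
Since $U\psi=\psi$, exchanging the order of summation gives
\[
\E_n[\psi\,Bf]=n\bigl(\E_n[\psi f]-\E_{n-1}[\psi f]\bigr)
\]
for every $f$, where the right side is $0$ for $n=0$. Suppose that $Bf=rf$ for an integer $r\ge0$. Then
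\[
(n-r)\,\E_n[\psi f]=n\,\E_{n-1}[\psi f].
\]
So $\E_n[\psi f]=0$ for $n<r$, and $\E_n[\psi f]=\binom nr\E_r[\psi f]$ for all $n\ge0$. By Lemma~\ref{th:stat}, $g$ lies in some $\cV_k$. By Lemma~\ref{th:diag}, it is a finite sum of such eigenfunctions. This proves polynomiality.

If $\psi\ge0$, then $|\E_n[\psi g]|\le\psi(\mu)\max_{\cP_{\mu,n}}|g|$, because $\E_n[\psi]=\psi(\mu)$ by \eqref{eq:newton}. Each $g_v$ is a sum of $O(n)$ terms of size $O(n^{m_v})$. The degree bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:z}]
For $\la\prec\nu$ we have $\Pi(\nu)=\Pi(\la)(w+x_i)(w'+x_j)$. By Lemma~\ref{th:key} and homogeneity,
\[
\up{z_i}=\up{z_j}=P_1,\qquad\up{z_iz_j}=(P_1^2+P_2)/2+c\,\ep_1\ep_2,
\]
where $c$ depends only on $t,\mu,i,j$. Hence
\[
U\Pi(\la)=\bigl(ww'+\al(|\la|-c)\bigr)\Pi(\la).
\]
To find $c$, take $\al=1$ and $\la=\mu$. Then $u(\mu,\nu)=1/t$ for every $\nu\in\cP_{\mu,1}$, so $|\mu|-c=\kappa$. Therefore $U\Pi=(ww'+\al(\kappa+t\wt))\Pi$. The product formula now follows from $\E_{n+1}[\Pi]=\E_n[U\Pi]$. The function $\psi(\la)=\Pi(\la)/\E_{\wt(\la)}[\Pi]$ satisfies $U\psi=\psi$, so Theorem~\ref{th:main}(4) applies.
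\end{proof}

\section{Explicit formulas for the square case}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{th:square}]
By Theorem~\ref{th:main}, the averages are quadratic in $n$, with leading coefficient $\al t/2$ for contents and $3\al t$ for hook lengths. They vanish at $n=0$. It remains to compute them at $n=1$.

The set $\cP_{\emptyset,1}$ consists of the partitions $(t-l,1^l)$ with $0\le l\le t-1$. Put $a_l=\al(t-l)+l$. The box in the first row and first column has upper and lower hook lengths $a_l$ and $a_{l+1}$. So $(t-l,1^l)$ has probability $t\al/(a_la_{l+1})$. Since the $a_l$ are in arithmetic progression, the event $l<r$ has probability $r/a_r$.

Let $1\le k\le t-1$. The box of colour $k$ has $\al$-content $\al k$ if $l<t-k$, and $-(t-k)$ otherwise. Thus
\[
\E_1[C_{k,2}]=\frac{(t-k)(\al k)^2+\al k(t-k)^2}{\al k+t-k}=\al k(t-k).
\]
Clearly $\E_1[C_{0,2}]=0$.

The sum $H_{k,2}$ has two terms. The first is $(\al k)^2$ if $l<t-k$, and $(t-k)^2$ otherwise. Its mean is again $\al k(t-k)$. The second is $(\al(t-k)+1-\al)^2$ if $l<k$, and $(k+\al-1)^2$ otherwise. Its mean is
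\[
\frac{k(\al(t-k)+1-\al)^2+\al(t-k)(k+\al-1)^2}{\al(t-k)+k}=\al k(t-k)+(\al-1)^2 .
\]
Finally, $H_{0,2}=a_l^2+a_{l+1}^2=2a_la_{l+1}+(\al-1)^2$, whose mean is $2\al t^2+(\al-1)^2$.
\end{proof}

\end{document}
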